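\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\allowdisplaybreaks[4]

\title{Optimal Global Regularity for the Monge-Amp\`ere Obstacle Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove optimal regularity up to the boundary for the Monge-Amp\`ere obstacle problem, with no assumption on where the boundary value touches the obstacle. On a uniformly convex domain, $C^{2,2/n}$ data give a solution in $C^{1,1/n}(\bar\Omega)$ for every convex $C^{1,1/n}$ obstacle, and neither exponent can be improved. For the zero obstacle and any non-negative $C^{1,1}$ boundary value, the free boundary is globally $C^1$ with the sharp modulus $|\log r|^{-n/2}$. For $C^{2,1}$ data we find its exact order at every contact point, which depends only on the rank of the tangential Hessian of the boundary value.
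\end{abstract}

\section{Introduction}
We are concerned with the behavior up to $\partial\Omega$ of solutions to the Monge-Amp\`ere obstacle problem
\begin{equation}\label{P}
\left\{
\begin{aligned}
\det D^2v&=f\chi_{\{v>0\}}&&\text{in }\Omega,\\
v&=v_0&&\text{on }\partial\Omega.
\end{aligned}
\right.
\end{equation}
Here $\Omega\subset\R^n$, $n\ge2$, is a bounded convex domain, $0<\lambda\le f\le\Lambda$, and $v_0\ge0$ on $\partial\Omega$. A solution is a non-negative convex function $v\in C(\bar\Omega)$ satisfying the equation in the Alexandrov sense. We write
\[
K=\{x\in\bar\Omega: v(x)=0\},\qquad \Gamma=\partial K,\qquad Z=\{z\in\partial\Omega:v_0(z)=0\}
\]
for the coincidence set, the free boundary and the set of contact points. If $K$ has empty interior, then \eqref{P} is the ordinary Dirichlet problem.

The interior theory is well developed. For constant positive boundary value, Savin \cite{Sa} showed that $\Gamma$ is strictly convex and $C^{1,\sigma}$, and that it is $C^{1,1}$ when $f=1$. Higher regularity is due to G\'alvez, Jim\'enez and Mira \cite{GJM} in the plane and to Huang, Tang and Wang \cite{HTW} in general. Jin, Tu and Xiong \cite{JTX} treated right-hand sides $fv^q$ near exposed points of $K$; see also \cite{JMSTX}. They showed in \cite{JTX2} that when $Z\neq\emptyset$ and the data are rough, both $v$ and $\Gamma$ can be merely Lipschitz.

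For the Laplacian, the boundary theory has two basic results: the solution keeps its optimal regularity up to the boundary \cite{Je}, and for zero data the free boundary meets the fixed boundary tangentially \cite{SU}. For \eqref{P}, the first boundary results were obtained by Han and Huang \cite{HH}. They assume that $Z$ is a single point on a flat part of $\partial\Omega$ and that $v_0$ is bounded above and below by multiples of one power of the distance to this point. For the quadratic power they prove that $\Gamma$ is $C^1$, with modulus exactly $|\log r|^{-n/2}$, and for higher powers they obtain better regularity. A general smooth $v_0$ is not of this form. Its zero set can be any closed set, and its vanishing order can vary with the point and with the direction. Moreover, to our knowledge, no H\"older estimate for $\nabla v$ up to the boundary was known when $\Gamma$ meets $\partial\Omega$.

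Our aim is to settle both questions for general data. The result on the solution holds for any convex obstacle $\psi$, that is, for the problem
\begin{equation}\label{Ppsi}
\left\{
\begin{aligned}
&v\ge\psi,\quad\det D^2v\le f&&\text{in }\Omega,\\
&\det D^2v=f&&\text{in }\Omega\cap\{v>\psi\},\\
&v=v_0&&\text{on }\partial\Omega,
\end{aligned}
\right.
\end{equation}
which was studied for non-degenerate obstacles by Lee \cite{Lee}. Problem \eqref{P} is the case $\psi=0$.

\begin{thm}\label{T1}
Let $0<\alpha\le\frac2n$. Suppose that $\Omega$ is uniformly convex, $\partial\Omega\in C^{2,\alpha}$, $v_0\in C^{2,\alpha}(\bar\Omega)$ and $\log f\in C^{0,1}(\bar\Omega)$. Let $\psi\in C^1(\R^n)$ be convex, with $[\nabla\psi]_{C^{\alpha/2}(\R^n)}<\infty$ and $\psi\le v_0$ on $\partial\Omega$. Then \eqref{Ppsi} has a unique convex solution $v\in C(\bar\Omega)$, and
\[
\|v\|_{C^{1,\alpha/2}(\bar\Omega)}\le C,
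\]
where $C$ depends only on $n$, $\alpha$, $\Omega$, $\|v_0\|_{C^{2,\alpha}}$, $\|\log f\|_{C^{0,1}}$ and $[\nabla\psi]_{C^{\alpha/2}}$. In particular, if $\partial\Omega$ and $v_0$ are $C^{2,2/n}$, then the solution of \eqref{P} belongs to $C^{1,1/n}(\bar\Omega)$.
\end{thm}

For the free boundary we need neither uniform convexity nor continuity of $f$. The condition on the boundary value is
\begin{equation}\label{H}
v_0(y)\le A_0\big(v_0(z)+|y-z|^2\big)\qquad\text{for all }y,z\in\partial\Omega.
\end{equation}
It holds whenever $\partial\Omega$ and $v_0\geq 0$ are $C^{1,1}$, because $\sqrt{v_0}$ is then Lipschitz on $\partial\Omega$. It also holds for the boundary values considered in \cite{HH}.

\begin{thm}\label{T2}
Suppose that $\partial\Omega$ is $C^{1,1}$ in a neighborhood of $Z$, that $v_0$ is convex and Lipschitz in $\bar\Omega$, and that \eqref{H} holds. Let $v$ solve \eqref{P} with $f$ measurable. If $K$ has non-empty interior, then $\Gamma$ is a closed $C^1$ hypersurface, tangent to $\partial\Omega$ at every point of $Z$, and its outer unit normal satisfies
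\[
|\nu_K(x)-\nu_K(y)|\le C\big|\log|x-y|\big|^{-\frac n2}\qquad\text{for }x,y\in\Gamma,\quad0<|x-y|\le\tfrac12.
\]
The constant depends only on $n,\lambda,\Lambda,\Omega,v_0$ and the inradius of $K$. In particular, $\Gamma\in C^{1,\mathrm{Dini}}$ when $n\ge3$.
\end{thm}

On a uniformly convex $C^{1,1}$ domain, every $C^{1,1}$ boundary value has a convex Lipschitz extension. So Theorem \ref{T2} applies there to all non-negative $C^{1,1}$ data.

With one more derivative we can describe every contact point. We write $a\sim b$ if $a/b$ lies between two positive constants. The \emph{standard coordinates} at $z\in\partial\Omega$ are orthonormal coordinates $x=(x',x_n)$ in which $z=0$ and $\Omega\subset\{x_n>0\}$. In these coordinates $\partial\Omega$ is locally a graph $x_n=\rho(x')$. If $z\in Z$, then by Theorem \ref{T2} $\Gamma$ is locally a graph $x_n=h(x')$.

\begin{thm}\label{T3}
Suppose that $\Omega$ is uniformly convex and that $\partial\Omega$ and $v_0$ are $C^{2,1}$. Let $v$ solve \eqref{P} with $f$ measurable, and assume that $K$ has non-empty interior. In standard coordinates at a point of $Z$, let $k$ be the rank of the Hessian of $v_0(x',\rho(x'))$ at $0$. Write $x'=(\xi,\zeta)\in\R^k\times\R^{n-1-k}$, where $\{\xi=0\}$ is the kernel of this Hessian. Then, for small $x'\neq0$,
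\begin{itemize}
\item[(i)] if $k=n-1$, then $h(x')\sim|x'|\,\big|\log|x'|\big|^{-\frac n2}$;
\item[(ii)] if $0\le k\le n-2$, then $h(x')\sim|\xi|^{\frac{2(n-k)}{n-k+1}}+|\zeta|^2$.
\end{itemize}
\end{thm}

We add some remarks on these statements.

\begin{remark}
Theorem \ref{T1} is sharp in both exponents. The function $\int_0^{|x|}(r^n-1)_+^{1/n}dr$ solves \eqref{P} in $B_2$ with constant data and is no better than $C^{1,1/n}$. For every $\alpha\le\frac2n$, Remark \ref{Rsharp} gives $C^{2,\alpha}$ data whose solution is no better than $C^{1,\alpha/2}$. Uniform convexity cannot be dropped either. By \cite[Proposition 5.1]{HH}, on a flat boundary in dimension $n\ge3$, a boundary value vanishing to high finite order gives a solution that is not even Lipschitz.
\end{remark}

\begin{remark}
Taking for $\psi$ a very negative constant, Theorem \ref{T1} gives the sharp estimate $v\in C^{1,\alpha/2}(\bar\Omega)$, $\alpha\le\frac2n$, for the classical Dirichlet problem $\det D^2v=f$. This also appears to be new. For that problem $C^3$ data give second derivative estimates \cite{TW}. For $C^{2,\alpha}$ data, Savin and Zhang \cite{SZ} proved a global $C^{1,\delta}$ estimate with some small $\delta$, assuming only $\lambda\le f\le\Lambda$. Caffarelli, Tang and Wang \cite{CTW} treated degenerate $f$, including the homogeneous equation, where the exponent $\alpha/2$ already occurs.
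\end{remark}

\begin{remark}
Theorem \ref{T3}(i), which extends the asymptotics of \cite{HH}, shows that the modulus in Theorem \ref{T2} is optimal even for smooth data. By (ii), the logarithm occurs only at non-degenerate zeros of $v_0$. At all other contact points $\Gamma$ is pointwise $C^{1,1/3}$ or better, and for $1\le k\le n-2$ its exact pointwise class is $C^{1,\frac{n-k-1}{n-k+1}}$. All cases occur, since by Lemma \ref{Lvol} the set $K$ has interior points once $v_0$ is multiplied by a small constant.
\end{remark}

The proof of Theorem \ref{T1} uses no second derivative estimate. It rests on the observation that, for every affine function $\ell<v$ and every direction $e$, the quantity
\[
\frac{(\partial_e(v-\ell))_+^{\,n+1}}{v-\ell}
\]
obeys a maximum principle when $\det D^2v=1$. This is a $P$-function in the sense of \cite{Sp,Mo}, with the power $n+1$ in place of the usual square. The proofs of Theorem \ref{T2} and of the upper bounds in Theorem \ref{T3} use volume comparison in place of barriers and Pogorelov-type estimates.

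Section 2 collects known tools. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 3, 4 and 5 respectively.

\section{Preliminaries}
The letters $c,C$ denote positive constants which depend only on the data of the theorem being proved and may vary between occurrences. We denote by $\nu$ the outer unit normal of $\partial\Omega$, by $B'_r$ a ball in $\R^{n-1}$, and we set $d(x)=\dist(x,\partial\Omega)$. If $\Omega$ is uniformly convex with $C^2$ boundary, there is $r_0>0$ such that, in standard coordinates at any boundary point,
\begin{equation}\label{uc}
D^2\rho\ge cI\quad\text{in }B'_{2r_0},\qquad x_n\ge c|x|^2\quad\text{in }\bar\Omega.
\end{equation}

The first two lemmas are the comparison principle and Alexandrov's estimate. For these, for John's lemma and for the weak continuity of Monge-Amp\`ere measures, see \cite[Chapter 1]{Gu}.

\begin{lemma}\label{Lcomp}
Let $\underline w,\overline w\in C(\bar\Omega)$ be convex, with $\underline w\le\overline w$ on $\partial\Omega$. If $\det D^2\underline w\ge\det D^2\overline w$ in the open set $\{\underline w>\overline w\}$, then this set is empty.
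\end{lemma}

When $\overline w\ge0$, it therefore suffices to check the inequality where $\underline w>0$. The lemma also gives uniqueness for \eqref{Ppsi}.

\begin{lemma}\label{Lalex}
Let $S$ be a bounded convex open set, and let $u\in C(\bar S)$ be convex with $u=0$ on $\partial S$ and $\det D^2u\le\Lambda$. Then
\[
|u(x)|^n\le C(n)\Lambda\,(\diam S)^{n-1}|S|\dist(x,\partial S).
\]
\end{lemma}

Applying this after a volume preserving map which makes the John ellipsoid of $S$ a ball, we obtain
\begin{equation}\label{bal}
|u(x)|\ge\frac\mu2,\quad|S|\le C\mu^{\frac n2}\qquad\Longrightarrow\qquad|S|\ge c\mu^{\frac n2},\quad x+c(\bar S-\bar S)\subset S.
\end{equation}

The next lemma is a form of the volume estimate used in \cite{Sa} and \cite[Section 2]{JTX}.

\begin{lemma}\label{Lvol}
Let $v$ solve \eqref{P}, and let $E\subset\bar\Omega$ be a convex set, symmetric about a point $y$, on which $v\le\mu$, where $\mu>0$. There is $C_0=C_0(n,\lambda)$ such that $|E|\ge C_0\mu^{n/2}$ implies $v(y)=0$. Consequently every convex subset of $\{0<v\le\mu\}$ has volume at most $C\mu^{n/2}$.
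\end{lemma}

\begin{proof}
Let $E_0\subset E$ be an ellipsoid centered at $y$ with $|E_0|\ge c(n)|E|$. Let $P\ge0$ be the quadratic polynomial with $P(y)=0$ and $P=\mu$ on $\partial E_0$. Then $\det D^2P=C(n)\mu^n|E_0|^{-2}\le\lambda$ if $C_0$ is large, so $v\le P$ in $E_0$ by Lemma \ref{Lcomp}. The last assertion follows from John's lemma.
\end{proof}

\begin{lemma}[{\cite[Theorem 7.1]{CNS}}]\label{Lcns}
Let $\Omega$ be smooth and uniformly convex, let $v_0\in C^\infty(\bar\Omega)$, and let $G\in C^\infty(\bar\Omega\times\R)$ be positive, bounded and non-decreasing in its last variable. Then $\det D^2v=G(x,v)$ has a convex solution $v\in C^\infty(\bar\Omega)$ with $v=v_0$ on $\partial\Omega$.
\end{lemma}

The following barriers of Han and Huang are used only for the lower bound in Theorem \ref{T3}(i). We have reflected $x_n$, and the upper bound is read off from their explicit formula.

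\begin{lemma}[{\cite[Lemma 4.1]{HH}}]\label{LHH}
There is $a_0(n)>1$ such that for each $a\in(1,a_0)$ there is a continuous convex function $w_a\ge0$ on $\{x_n\ge0\}$ with $\{w_a>0\}=\{x_n<|x'|^a\}$ and
\[
\det D^2w_a\ge c(n)(a-1)\quad\text{in }\{0<x_n<|x'|^a\},\qquad w_a\le C(n)(a-1)^{-\frac{n-1}n}|x'|^{2+\frac2n(a-1)}.
\]
\end{lemma}

\section{Optimal Regularity of the Solution}
In this section we prove Theorem \ref{T1}. We take $\Lambda=\max f$ and set
\[
\gamma=\frac\alpha2,\qquad m=1+\frac1\gamma=\frac{2+\alpha}\alpha,\qquad\beta=1-\frac1m=\frac1{1+\gamma}.
\]
The condition $\alpha\le\frac2n$ says that $m\ge n+1$, or equivalently $n\gamma\le1$. The main step is an estimate for a penalized problem.

\begin{proposition}\label{Pmain}
In addition to the assumptions of Theorem \ref{T1}, suppose that $\partial\Omega,v_0,f,\psi$ are smooth and that $\psi<v_0$ on $\partial\Omega$. Let $\theta:\R\to(0,1]$ be smooth and non-decreasing, with $\theta=1$ on $[0,\infty)$. Let $v\in C^\infty(\bar\Omega)$ be a convex solution of
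\begin{equation}\label{pen}
\det D^2v=f\,\theta(v-\psi)\quad\text{in }\Omega,\qquad v=v_0\quad\text{on }\partial\Omega.
\end{equation}
If $v\ge\psi-\eta$ in $\bar\Omega$ for some $\eta>0$, then
\[
|\nabla v(x)-\nabla v(y)|\le C\big(|x-y|^\gamma+\eta^{1/m}\big)\qquad\text{for all }x,y\in\bar\Omega,
\]
with $C$ independent of $\theta$ and $\eta$.
\end{proposition}

Until the proposition is proved, $v$ denotes this smooth solution. We first note that
\begin{equation}\label{lip}
|v|+|\nabla v|\le C\quad\text{in }\bar\Omega.
\end{equation}
Indeed, in standard coordinates at a boundary point, \eqref{uc} and Lemma \ref{Lcomp} show that $v$ lies above $v_0(0)+\nabla v_0(0)\cdot x+\Lambda^{1/n}|x|^2-Cx_n$. This bounds $v$ and $v_n(0)$ from below. Convexity bounds them from above, and $|\nabla v|$ attains its maximum on $\partial\Omega$.

Let $\mathcal G$ be the set of functions $g=v-\ell$, with $\ell$ affine, such that
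\[
g>0\quad\text{in }\bar\Omega,\qquad\nabla\ell\in\nabla v(\bar\Omega).
\]
Let $\mathcal G_0\subset\mathcal G$ consist of those $g$ which have a critical point in $\Omega$. We will bound $|\nabla g|$ by $Cg^{1/m}$. By \eqref{lip} such a bound is trivial when $\min g\ge1$, so we may always assume $g\le C$. In standard coordinates at any boundary point, the function
\begin{equation}\label{phi}
\phi(x')=g(x',\rho(x'))
\end{equation}
is then positive and satisfies $\|\phi\|_{C^{2,\alpha}(B'_{2r_0})}\le C$.

\subsection{Gradient Estimates on the Boundary}
We begin with an inequality of Glaeser type \cite{Gl}.

\begin{lemma}\label{Lgl}
In $B'_{r_0}$, the function \eqref{phi} satisfies
\begin{equation}\label{gl}
\nabla\phi\otimes\nabla\phi\le2\phi\,\big(D^2\phi+C\phi^{1/m}I\big).
\end{equation}
Consequently $|\nabla\phi|\le C\phi^{1/2}$, $|\nabla\phi^\beta|\le C$ and $D^2\phi^\beta\ge-CI$.
\end{lemma}

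\begin{proof}
Fix a point of $B'_{r_0}$ and a direction. Let $\mu,a,b$ be the value of $\phi$ and its first two derivatives in this direction. Put $r=c\mu^{1/(2+\alpha)}$, with $c$ so small that $r\le r_0$. Then $r^\alpha\sim\mu r^{-2}\sim\mu^{1/m}$, and Taylor's formula gives
\[
0\le\mu+at+\tfrac12(b+Cr^\alpha)t^2\qquad\text{for }|t|\le r.
\]
If $|a|r\ge2\mu$, the choice $t=-2\mu/a$ gives $a^2\le2\mu(b+Cr^\alpha)$. Otherwise $a^2\le C\mu^{1+1/m}$, and adding the inequalities for $t=\pm r$ gives $b\ge-C\mu^{1/m}$. In both cases \eqref{gl} holds. The remaining claims follow from $\beta>\frac12$, $m>2$ and
\[
D^2\phi^\beta=\beta\phi^{-1/m}\Big(D^2\phi-\frac{\nabla\phi\otimes\nabla\phi}{m\phi}\Big).\qedhere
\]
\end{proof}

\begin{lemma}\label{Lout}
If $g\in\mathcal G$, then $\partial_\nu g\le Cg^{1/m}$ on $\partial\Omega$.
\end{lemma}

\begin{proof}
Use standard coordinates at a boundary point and let $\mu=g(0)$. By Lemma \ref{Lgl} there is a vector $b$ with $|b|\le C$ such that
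\[
g^\beta\ge\mu^\beta+b\cdot x'-C|x|^2\quad\text{on }\partial\Omega.
\]
(Away from $0$ this holds because the right-hand side is negative for large $C$.) Define
\[
Q=\mu^\beta+b\cdot x'+|x'|^2-Ax_n,\qquad\Phi=Q_+^{1+\gamma}.
\]
For $A$ large, \eqref{uc} gives $\Phi\le g$ on $\partial\Omega$. The function $\Phi$ is convex, and where $Q>0$ we have
\[
\det D^2\Phi=2^{n-1}(1+\gamma)^n\gamma A^2Q^{n\gamma-1}\ge cA^2,
\]
since $n\gamma\le1$ and $Q\le C$ in $\Omega$ independently of $A$. Fix $A$ with $cA^2\ge\Lambda$. Then $\Phi\le g$ in $\Omega$ by Lemma \ref{Lcomp}, with equality at $0$. Hence $-g_n(0)\le-\Phi_n(0)=(1+\gamma)A\mu^{1/m}$.
\end{proof}

The inward derivative is not controlled by this barrier. We estimate it by turning it into an outward derivative at a nearby point.

\begin{lemma}\label{Lbd}
If $g\in\mathcal G_0$, then $|\nabla g|\le Cg^{1/m}$ on $\partial\Omega$.
\end{lemma}

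\begin{proof}
In standard coordinates at a boundary point, write $\mu=g(0)$ and $\nabla g(0)=(a,G)$. By Lemmas \ref{Lgl} and \ref{Lout}, $|a|\le C\mu^{1/2}\le C\mu^{1/m}$ and $G\ge-C\mu^{1/m}$. Suppose that $G\ge N\mu^{1/m}$ with $N$ large. Let $r=\mu^{1/(2+\alpha)}$, so that $r^\alpha=\mu^{1/m}$. Since $G\le C$, the number $r$ is small. By convexity of $v$ and \eqref{uc},
\[
B:=D^2\phi(0)=D^2_{x'}v(0)+G\,D^2\rho(0)\ge cNr^\alpha I.
\]
For $N$ large, this inequality, the H\"older continuity of $D^2\phi$ and \eqref{gl} give
\[
D^2\phi\ge\tfrac12B\quad\text{in }B'_r,\qquad a\otimes a\le4\mu B,\qquad E:=\{x':Bx'\cdot x'\le100\mu\}\subset B'_r.
\]
Thus $|a\cdot x'|\le20\mu$ on $E$, and $\phi\ge\mu-20\mu+25\mu>\phi(0)$ on $\partial E$. So $\phi$ attains its minimum over $E$ at an interior point. At the corresponding point $z^*\in\partial\Omega$ we have $g(z^*)\le\mu$ and $\nabla g(z^*)=s\nu(z^*)$ for some $s\in\R$. Let $y\in\Omega$ be the critical point of $g$. Then
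\[
0\ge g(y)-g(z^*)\ge s\,\nu(z^*)\cdot(y-z^*),
\]
and therefore $s\ge0$.

Now let $\hat g=g-a\cdot x'-Gx_n$. By convexity $\hat g\ge\mu$, so $\hat g\in\mathcal G$. Moreover $\hat g(z^*)\le21\mu$. Since $\nu(z^*)$ is close to $-e_n$,
\[
\partial_\nu\hat g(z^*)\ge s-|a|+\tfrac12G\ge\tfrac12G-|a|.
\]
Lemma \ref{Lout} applied to $\hat g$ at $z^*$ gives $G\le C\mu^{1/m}$ with $C$ independent of $N$. This is a contradiction for $N$ large.
\end{proof}

\subsection{A Maximum Principle}
Let $T=\{x\in\bar\Omega:v(x)\le\psi(x)\}$. Note that $T\subset\Omega$.

\begin{lemma}\label{Lmp}
Let $g=v-\ell\in\mathcal G_0$, and suppose that
\begin{equation}\label{hyp}
|\nabla\psi-\nabla\ell|\le C'g^{1/m}\quad\text{on }T.
\end{equation}
Then $|\nabla g|\le Cg^{1/m}$ in $\bar\Omega$, where $C$ also depends on $C'$. If in addition $g(y)\le2\eta$ at some point $y$, then
\begin{equation}\label{int}
|\nabla g(x)|\le C\big(|x-y|^\gamma+\eta^{1/m}\big)\quad\text{for }x\in\bar\Omega.
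\end{equation}
\end{lemma}

\begin{proof}
Let $F(s)=\int_0^s\exp(-t^\beta/\beta)\,dt$. Then $F(g)\sim g$ and $-F''(s)/F'(s)=s^{-1/m}$. Fix a unit vector $e$, and suppose that $(g_e)_+^m/F(g)$ has a positive maximum over $\bar\Omega$ at $x_0$. It suffices to show that $g_e\le Cg^{1/m}$ at $x_0$.

If $x_0\in\partial\Omega$, this is Lemma \ref{Lbd}. If $x_0\in T$ and $v_e(x_0)<\psi_e(x_0)$, it follows from \eqref{hyp}. In the remaining case $x_0\in\Omega$ and $\theta'(v-\psi)\,(v_e-\psi_e)\ge0$ at $x_0$. Let $L=v^{ij}\partial_{ij}$, where $(v^{ij})=(D^2v)^{-1}$. Differentiating \eqref{pen}, we get at $x_0$
\begin{equation}\label{Lge}
Lg_e=(\log f)_e+\frac{\theta'}\theta(v_e-\psi_e)\ge-C,\qquad Lg=n.
\end{equation}
Put $P=m\log g_e-\log F(g)$ and $\kappa=F'(g)/F(g)>0$. The condition $\nabla P(x_0)=0$ reads $m\,(D^2v)e=\kappa g_e\nabla g$. Taking the scalar product with $e$ and with $(D^2v)^{-1}\nabla g$ gives
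\begin{equation}\label{crit}
\frac{m\,v_{ee}}{g_e^2}=\kappa,\qquad v^{ij}g_ig_j=\frac m\kappa.
\end{equation}
Since $v^{ij}g_{ei}g_{ej}=v_{ee}$, it follows from \eqref{Lge} and \eqref{crit} that
\begin{align*}
0\ge LP(x_0)&=\frac{m\,Lg_e}{g_e}-\frac{m\,v_{ee}}{g_e^2}-n\kappa-\Big(\frac{F''}F-\kappa^2\Big)v^{ij}g_ig_j\\
&=\frac{m\,Lg_e}{g_e}+(m-n-1)\kappa-m\frac{F''}{F'}\\
&\ge-\frac C{g_e}+\frac m{g^{1/m}},
\end{align*}
where we used $m\ge n+1$. Hence $g_e\le Cg^{1/m}$ at $x_0$, and the first claim follows.

The first claim says that $g^\beta$ is Lipschitz. So $g(x)^\beta\le(2\eta)^\beta+C|x-y|$, and \eqref{int} follows because $g^{1/m}=(g^\beta)^\gamma$.
\end{proof}

\subsection{The Global Estimate}
\begin{proof}[Proof of Proposition \ref{Pmain}]
We apply Lemma \ref{Lmp} twice.

\textit{Step 1. Tangent planes of the obstacle.} Let $y\in T$, and set
\[
\ell(x)=\psi(y)+\nabla\psi(y)\cdot(x-y)-2\eta,\qquad g=v-\ell.
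\]
Then $w:=\psi-\ell\ge2\eta$ in $\R^n$. Hence $g\ge\eta$ in $\bar\Omega$ and $g>2\eta$ on $\partial\Omega$, while $g(y)\le2\eta$. Thus $g$ has an interior minimum and $g\in\mathcal G_0$.

Moving from a point $x$ a distance $t=w(x)^\beta$ in the direction $-\nabla w(x)$, we find $0\le w(x)-t|\nabla w(x)|+Ct^{1+\gamma}$. So $|\nabla w|\le Cw^{1/m}$. As $w\le g+\eta\le2g$ in $\bar\Omega$, condition \eqref{hyp} holds. By \eqref{int},
\begin{equation}\label{s1}
|\nabla v(x)-\nabla\psi(y)|\le C\big(|x-y|^\gamma+\eta^{1/m}\big)\qquad\text{for }x\in\bar\Omega,\ y\in T.
\end{equation}

\textit{Step 2. Tangent planes of the solution.} Let $x_0\in\Omega$, and now set
\[
\ell(x)=v(x_0)+\nabla v(x_0)\cdot(x-x_0)-\eta,\qquad g=v-\ell.
\]
Then $g\in\mathcal G_0$ and $g\ge g(x_0)=\eta$. To check \eqref{hyp}, let $y\in T$, $\mu=g(y)$ and $q=\nabla\psi(y)-\nabla\ell$. Since $\mu\ge\eta$, \eqref{s1} gives
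\begin{equation}\label{s2}
|\nabla g(x)-q|\le C_1\mu^{1/m}\qquad\text{for }x\in\bar\Omega,\ |x-y|\le\mu^\beta.
\end{equation}
Suppose that $|q|>(C_1+1)\mu^{1/m}$. Along the segment of length $\mu^\beta$ from $y$ in the direction $-q$, the function $g$ decreases at a rate at least $\mu^{1/m}$ as long as the segment stays in $\bar\Omega$. Since $\mu^\beta\mu^{1/m}=g(y)$ and $g>0$, the segment must reach a point $z\in\partial\Omega$, and $g(z)\le\mu$. Lemma \ref{Lbd} gives $|\nabla g(z)|\le C\mu^{1/m}$, so $|q|\le C\mu^{1/m}$ by \eqref{s2}. Thus \eqref{hyp} holds in all cases, and \eqref{int} with $y=x_0$ is the desired estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By mollifying a defining function, choose smooth domains $\Omega_j\supset\Omega$ which converge to $\Omega$, with uniform bounds on their $C^{2,\alpha}$ norms and on their convexity. Extend $v_0$ and $\log f$ to $\R^n$ and mollify them to obtain $v_{0,j}$ and $\log f_j$. Let $\psi_j$ be a mollification of $\psi$ minus a constant tending to $0$, chosen so that $\psi_j<v_{0,j}$ on $\partial\Omega_j$. Let $\theta_j$ be as in Proposition \ref{Pmain}, with $\theta_j=1/j$ on $(-\infty,-1/j]$. Lemma \ref{Lcns} provides smooth solutions $v_j$ of the corresponding problems \eqref{pen}.

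If $\Omega_j\subset B_R$, comparison with $\psi_j-\frac1j+Cj^{-1/n}(|x|^2-R^2)$ shows that $v_j\ge\psi_j-\eta_j$ with $\eta_j\to0$. By \eqref{lip}, a subsequence of $v_j$ converges uniformly in $\bar\Omega$ to a convex function $v\geq\psi$ with $v=v_0$ on $\partial\Omega$. By weak continuity of Monge-Amp\`ere measures, $v$ solves \eqref{Ppsi}. It is the only solution by Lemma \ref{Lcomp}. Finally, $\nabla v_j\to\nabla v$ at every point where $v$ is differentiable. So Proposition \ref{Pmain} gives $|\nabla v(x)-\nabla v(y)|\le C|x-y|^\gamma$ for almost all $x,y$, and the theorem follows.
\end{proof}

\begin{remark}\label{Rsharp}
Let $\Omega=B_1(e_n)$, $f=1$ and $v_0=A(\frac32|x|^2)^{1+\gamma}\in C^{2,\alpha}(\bar\Omega)$. On $\partial\Omega$ we have $v_0=A(3x_n)^{1+\gamma}$ and $|x'|^2\le2x_n$. For $A$ large, the computation in Lemma \ref{Lout} and Lemma \ref{Lcomp} show that the solution of \eqref{P} satisfies
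\[
A(x_n+|x'|^2)^{1+\gamma}\le v\le A(3x_n)^{1+\gamma}.
\]
Hence $v(te_n)\sim t^{1+\alpha/2}$, and $v$ is no better than $C^{1,\alpha/2}$ at $0$. Since $v>0$ in $\Omega$, the example applies to the Dirichlet problem as well.
\end{remark}

Theorem \ref{T1} also prevents the Gauss curvature of $\Gamma$ from degenerating near $\partial\Omega$.

\begin{corollary}
Under the assumptions of Theorem \ref{T1} with $\psi=0$ and $\alpha=\frac2n$, suppose that $K$ has non-empty interior. Then the Gauss curvature of $\Gamma$ is at least $c>0$ at every point of $\Gamma\cap\Omega$ where $\Gamma$ is twice differentiable.
\end{corollary}

\begin{proof}
Let $x$ be such a point, with outer normal $e$ and Gauss curvature $\kappa$. Let $K_\delta=\{y\in K:e\cdot(y-x)>-\delta\}$. For small $\delta$, Theorem \ref{T1} shows that $0<v\le C\delta^{1+1/n}$ on $\frac12(x+\delta e+K_\delta)$. So $|K_\delta|\le C\delta^{(n+1)/2}$ by Lemma \ref{Lvol}. On the other hand, $\liminf_{\delta\to0}\delta^{-(n+1)/2}|K_\delta|\ge c(n)\kappa^{-1/2}$.
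\end{proof}

\section{$C^1$ Regularity of the Free Boundary for General Boundary Value}
In this section we work under the assumptions of Theorem \ref{T2}, and we fix a ball $B_{r_*}(x_*)\subset K$. By a \emph{normal} at $x\in\Gamma$ we mean the outer unit normal of any supporting plane of $K$ at $x$.

We record two consequences of the assumptions. First, let $u$ solve $\det D^2u=\Lambda$ in $\Omega$ with zero boundary value. Then $v\ge v_0+u\ge v_0-Cd^{1/n}$ by Lemmas \ref{Lcomp} and \ref{Lalex}. Hence, if $x\in K$ and $z\in\partial\Omega$ is a nearest point to $x$,
\begin{equation}\label{low}
v_0(z)\le Cd(x)^{1/n}.
\end{equation}
Second, if $z\in\partial\Omega$ and $v_0(z)\le c$, then $\partial\Omega$ is $C^{1,1}$ in a neighborhood of $z$ of fixed size. In standard coordinates at $z$ we then have, for some $C_1$,
\begin{equation}\label{up}
|x|\le c,\quad x_n\ge C_1|x'|^2\qquad\Longrightarrow\qquad x\in\bar\Omega,\quad v(x)\le C\big(v_0(z)+x_n\big).
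\end{equation}
Indeed, convexity along a vertical segment of fixed length gives $v(x)\le v_0(x',\rho(x'))+Cx_n$, and \eqref{H} bounds the first term by $C(v_0(z)+|x'|^2)$.

\subsection{The Normal near the Fixed Boundary}
\begin{proposition}\label{Plog}
Let $x\in\Gamma$ with $d=d(x)\le c$, let $z\in\partial\Omega$ be a nearest point to $x$, and let $e$ be a normal at $x$. Then $|e-\nu(z)|\le C|\log d|^{-n/2}$. If $d=0$, then $e=\nu(z)$.
\end{proposition}

\begin{proof}
By \eqref{low} we may use \eqref{up} at $z$. In standard coordinates at $z$ we have $x=de_n$. Let $\omega$ be the multiple of $x_*-x$ with $\omega_n=1$, so that $|\omega|\le C$. We give the point $x+(y',0)+y_n\omega$ the new coordinates $(y',y_n)$; this change preserves volume. Since $K$ contains $x$ and $B_{r_*}(x_*)$, it contains a cone $\{|y'|\le k_0y_n,\ 0\le y_n\le c\}$ with $k_0\ge c$. By \eqref{low} and \eqref{up}, for $r\le c$ with $r^2\ge d^{1/n}$,
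\begin{equation}\label{disc}
v\le C_2r^2\quad\text{on }D_r:=\{|y'|\le r,\ y_n=\tau\}\subset\bar\Omega,\qquad\text{where }\tau=4C_1r^2.
\end{equation}

We will fix a small $\varepsilon>0$ and then a small $t_0>0$. Define
\[
t_j=2^{-j}t_0,\qquad k_{j+1}=k_j+\frac\varepsilon4k_j^{1-\frac2n}.
\]
Then $k_{j+1}^{2/n}-k_j^{2/n}\sim\varepsilon$, so $k_j$ grows like $j^{n/2}$. We claim that
\begin{equation}\label{ind}
\Sigma_j:=\{|y'|\le k_jt_j,\ y_n=t_j\}\subset K\qquad\text{as long as }t_j^3\ge d^{1/n}.
\end{equation}
This is true for $j=0$. Assume it for $j$, and write $t=t_j$, $k=k_j$ and $r=\varepsilon tk^{1-2/n}$. If $t_0$ is small in terms of $\varepsilon$, then for every $j$
\[
r\le c,\qquad r^2\ge t^3,\qquad k\tau\le\frac r8,\qquad\tau\le\frac t4.
\]
By \eqref{disc}, $v\le C_2r^2$ on the convex hull of $D_r$ and $\Sigma_j$. At a height $s\in[\frac38t,\frac58t]$, the slice of this hull is a ball centered on the axis, of radius at least
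\[
k(s-\tau)+r\Big(1-\frac st\Big)\ge ks+\frac r4.
\]
Let $\bar y=(\bar y',t/2)$ with $|\bar y'|=kt/2+r/8$. After a rotation in $y'$, we may assume that $\bar y'$ is a positive multiple of $e_1$. Consider the symmetric convex set
\[
E=\Big\{\bar y+b(ke_1+e_n)+(\xi_1,\xi'',0):\ |b|\le\frac t8,\ |\xi_1|\le\frac r{16},\ |\xi''|\le\frac{\sqrt{ktr}}8\Big\}.
\]
At height $s=t/2+b$, the first coordinate of a point of $E$ lies in $[0,ks+\frac3{16}r]$. Also
\[
\Big(ks+\frac r4\Big)^2-\Big(ks+\frac{3r}{16}\Big)^2\ge\frac{ksr}8\ge\frac{ktr}{64}.
\]
So $E$ lies in the hull. Its volume is
\[
|E|=c(n)\,tr\,(ktr)^{\frac{n-2}2}=c(n)\,\varepsilon^{-\frac n2}r^n.
\]
We fix $\varepsilon$ so small that Lemma \ref{Lvol} applies with $\mu=C_2r^2$. Then $\bar y\in K$. Since $kt/2+r/8=k_{j+1}t_{j+1}$, convexity gives $\Sigma_{j+1}\subset K$, and \eqref{ind} is proved.

In the standard coordinates, \eqref{ind} yields $k_j|e'|+e\cdot\omega\le0$. Hence $|e'|\le C/k_j$, and $e_n<0$ when $j$ is large. We may take $j\sim|\log d|$, or let $j\to\infty$ if $d=0$. As $\nu(z)=-e_n$, the proposition follows.
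\end{proof}

\subsection{An Interior Estimate with Polynomial Constants}
The next proposition is a version of Savin's interior theorem \cite{Sa} in which the dependence on $d(x)$ is explicit. As in \cite{Ca,Sa}, the gain comes from Alexandrov's estimate in a normalized section.

\begin{proposition}\label{Pint}
There is $\sigma=\sigma(n,\lambda,\Lambda)>0$ such that, if $x\in\Gamma\cap\Omega$, $y\in\Gamma$, and $e,\tilde e$ are normals at $x,y$, then
\[
|e-\tilde e|\le C\Big(\frac{|x-y|}{d(x)^3}\Big)^\sigma.
\]
\end{proposition}

To keep the sections inside $\Omega$, we first show that a supporting plane at $x$ stays away from the boundary points where $v_0$ is small.

\begin{lemma}\label{Lsep}
There is $c_1>0$ with the following property. If $x\in\Gamma\cap\Omega$ and $e$ is a normal at $x$, then no point $z\in\partial\Omega$ satisfies both $v_0(z)\le c_1d(x)^2$ and $e\cdot(z-x)\ge-c_1d(x)^2$.
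\end{lemma}

\begin{proof}
Write $d=d(x)$ and $H(y)=e\cdot(y-x)$. Let $c_1=\varepsilon^2$ and $r=\varepsilon d$, with $\varepsilon$ small. Suppose that such a point $z$ exists, and use standard coordinates at $z$. Then $x_n\ge d$. By \eqref{up}, $v\le Cr^2$ on $D=\{|y'|\le r,\ y_n=C_1r^2\}$, and hence on the convex hull of $D$ and $x$.

Choose $w\in D$ with $|w'|=r/2$ and $e'\cdot w'=r|e'|/2$. Then
\[
H(w)\ge H(z)+\frac r2|e'|-C_1r^2.
\]
We claim that $H(w)>0$. Let $c'>0$ be small in terms of $\diam\Omega$. If $|e'|\le c'd$, then $|H(z)|=|e\cdot x|\ge d/2$. Since $H(z)\ge-r^2$, this forces $H(z)\ge d/2$, and the claim holds for small $\varepsilon$. If $|e'|>c'd$, then $H(w)\ge\frac12c'dr-(1+C_1)r^2>0$ for small $\varepsilon$.

Thus $\bar y=\frac12(x+w)$ does not belong to $K$. However, the hull of $D$ and $x$ contains
\[
E=\big\{\bar y+b(x-w)+(\xi,0):\ |b|\le\tfrac14,\ |\xi|\le\tfrac r8\big\},
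\]
and $|E|\ge c\,dr^{n-1}=c\,\varepsilon^{-1}r^n$. This contradicts Lemma \ref{Lvol} when $\varepsilon$ is small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pint}]
Write $d=d(x)$, and choose orthonormal coordinates with $x=0$ and $x_*$ on the positive $y_n$-axis. Near $0$, $\Gamma$ is the graph of the convex function $u(y')=\min\{y_n:(y',y_n)\in K\}$, which has Lipschitz constant at most $C$ in $B'_{r_*/2}$. Write $e=(p,-1)/\sqrt{1+|p|^2}$, and set
\[
w(y')=u(y')-p\cdot y'\ge0,\qquad H(y)=p\cdot y'-y_n.
\]
Note that $H\le0$ on $K$. We claim that there are $c_2>0$ and $c_3=c_3(n,\lambda,\Lambda)\in(0,\frac12)$ such that
\begin{equation}\label{imp}
w(y'/2)\le\big(\tfrac12-c_3\big)w(y')\qquad\text{if }|y'|\le r_*/2\text{ and }w(y')\le c_2d^3.
\end{equation}
We may assume $w(y')>0$. Let $q=(y',u(y'))\in K$ and $\delta=w(y')/M$, where the integer $M$ is chosen below. Thus $H(q)=-M\delta$.

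\textit{Step 1. Construction of a section.} Let $\mu>0$ be the minimum of $v$ on $\bar\Omega\cap\{H=\delta\}$, attained at $\hat y$. Since $v(0)=0$ and $v\le C$ on $B_d$, we have $\mu\le v(-\delta e_n)\le C\delta/d\le Cc_2d^2$. Define
\[
\ell=\frac\mu{2\delta}(H+\delta),\qquad S=\{y\in\bar\Omega:v(y)<\ell(y)\}.
\]
The convex set $S$ contains $0$, lies in $\{H>-\delta\}$, and does not meet $\{H=\delta\}$. Hence $|H|<\delta$ and $v<\mu$ on $S$. If $c_2$ is small, Lemma \ref{Lsep} shows that $\bar S\subset\Omega$, so $v=\ell$ on $\partial S$.

We have $\hat y\in\bar S$, and $0<v\le\mu$ on $\frac12(\hat y+S)$ because $H>0$ there. So $|S|\le C\mu^{n/2}$ by Lemma \ref{Lvol}. Since $(v-\ell)(0)=-\mu/2$, \eqref{bal} gives
\[
S^*:=c_4(\bar S-\bar S)\subset S,\qquad|S^*|\ge c_4\mu^{\frac n2},
\]
for some $c_4=c_4(n,\lambda,\Lambda)\in(0,1)$. The segment from $0$ to $\delta e_n$ lies in $K\cap\bar S$, and therefore $\pm c_4\delta e_n\in S^*$.

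\textit{Step 2. Proof of \eqref{imp}.} Let
\[
\bar y=\frac q2-\frac{c_4\delta}8e_n,\qquad E=\bar y+\big[-\tfrac14,\tfrac14\big]q+\tfrac18S^*.
\]
Each point of $E$ lies in $sq+\frac14S^*\subset sq+(1-s)S^*$ for some $s\in[\frac14,\frac34]$. So $v\le\mu$ on $E$. Since $|H|<\delta$ on $S^*$ and $H(q)=-M\delta$, translates of $\frac18S^*$ by distinct integer multiples of $q/(4M)$ are disjoint. Hence
\[
|E|\ge2M\,8^{-n}c_4\,\mu^{\frac n2}.
\]
Fix $M=M(n,\lambda,\Lambda)$ so large that Lemma \ref{Lvol} applies. Then $\bar y\in K$, that is, $u(y'/2)\le\frac12u(y')-c_4\delta/8$. This is \eqref{imp} with $c_3=c_4/(8M)$.

\textit{Step 3. Iteration.} Take $r_1=cd^3$ so small that $w\le c_2d^3$ in $B'_{r_1}$. Iterating \eqref{imp} gives
\[
w(y')\le Cr_1\big(|y'|/r_1\big)^{1+\sigma}\quad\text{in }B'_{r_1},\qquad\text{where }2^{-1-\sigma}=\tfrac12-c_3.
\]
By convexity, every subgradient of $w$ at $y'\in B'_{r_1/2}$ has length at most $C(|y'|/r_1)^\sigma$. This proves the proposition when $|x-y|<r_1/2$, and otherwise it is trivial.
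\end{proof}

\subsection{The Modulus of Continuity of the Normal}
\begin{proof}[Proof of Theorem \ref{T2}]
Let $x,y\in\Gamma$, possibly equal, with normals $e,\tilde e$. Let $r>0$ be small, with $|x-y|\le r$.

Case I: $d(x)\ge r^{1/4}$. Proposition \ref{Pint} gives $|e-\tilde e|\le Cr^{\sigma/4}$.

Case II: $d(x)<r^{1/4}$. Then $d(y)<2r^{1/4}$, and nearest boundary points $z,\tilde z$ to $x,y$ satisfy $|z-\tilde z|\le4r^{1/4}$. By \eqref{low} they lie in the $C^{1,1}$ part of $\partial\Omega$. Proposition \ref{Plog} gives
\[
|e-\tilde e|\le|e-\nu(z)|+|\nu(z)-\nu(\tilde z)|+|\nu(\tilde z)-\tilde e|\le C|\log r|^{-\frac n2}+Cr^{\frac14}.
\]

In both cases $|e-\tilde e|\le C|\log r|^{-n/2}$. Taking $x=y$ and $r\to0$ shows that the normal is unique, so $\Gamma$ is $C^1$. Taking $r=|x-y|$ gives the stated modulus. Tangency along $Z$ is the case $d=0$ of Proposition \ref{Plog}.
\end{proof}

\section{Sharp Asymptotic Behavior at Contact Points}
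This section contains the proof of Theorem \ref{T3}. Constants may now also depend on the contact point. Since $v_0\ge0$ on $\partial\Omega$ and $v_0(0)=0$, Taylor's formula gives
\begin{equation}\label{tay}
c|\xi|^2-C|x|^3\le v_0(x)\le C|\xi|^2+C|x|^3\qquad\text{for }x\in\partial\Omega\text{ near }0.
\end{equation}
For $k\le n-2$ we put
\[
N=n-k\ge2,\qquad a=\frac{2N}{N+1}\in\Big[\frac43,2\Big).
\]

\begin{lemma}\label{Lupper}
If $0\le k\le n-2$, then $h(x')\le C(|\xi|^a+|\zeta|^2)$ near $0$.
\end{lemma}

\begin{proof}
For small $t>0$ let $R_t=\{|\xi|\le t^{1/a},\ |\zeta|\le t^{1/2}\}$. Since $1<2/a\le3/2$, \eqref{tay} shows that
\[
\rho\le Ct,\qquad v_0(x',\rho(x'))\le Ct^{2/a}\qquad\text{on }R_t.
\]
Let $M$ be large and let $x\in\frac12R_t\times[Mt,3Mt]$, so that $x\in\Omega$. The ray from a fixed interior point $x_*$ of $K$ through $x$ leaves $\Omega$ at a point $z$ with $|z-x|\le CMt$. As $a>1$, we have $z'\in R_t$ once $t$ is small in terms of $M$. By convexity $v(x)\le v_0(z)\le Ct^{2/a}$, with $C$ independent of $M$.

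For $x'\in\frac14R_t$, the set $(x'+\frac14R_t)\times[Mt,3Mt]$ has volume
\[
cMt^{1+\frac ka+\frac{N-1}2}=cM\big(t^{2/a}\big)^{\frac n2}.
\]
For a fixed large $M$, Lemma \ref{Lvol} gives $(x',2Mt)\in K$. Thus $h\le2Mt$ on $\frac14R_t$ for all small $t$, which is the claim.
\end{proof}

The reverse inequality comes from a homogeneous sub-barrier, in the spirit of those in \cite{Sa,HH}.

\begin{lemma}\label{Llower}
If $0\le k\le n-2$, then $h(x')\ge c(|\xi|^a+|\zeta|^2)$ near $0$.
\end{lemma}

\begin{proof}
For $k=0$ this follows from $h\ge\rho$. Let $k\ge1$, $b=2/a=1+\frac1N$ and $p=1+\frac1n$. Define
\[
Q=|\xi|^a+|\zeta|^2-Ax_n,\qquad W=|\xi|^{a(b-p)},\qquad\Phi=MQ_+^b+WQ_+^p,
\]
with large constants $M$ and $A$. By \eqref{uc}, in $U=\bar\Omega\cap\{Q>0\}$ we have
\begin{equation}\label{U}
\xi\ne0,\qquad Q\le|\xi|^a,\qquad cA|x|^2\le|\xi|^a.
\end{equation}
Let $I_\xi$ be the orthogonal projection onto the $\xi$ variables. In $U$ we have
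\[
D^2Q^s=sQ^{s-1}D^2Q+s(s-1)Q^{s-2}\nabla Q\otimes\nabla Q,\qquad D^2Q\ge c|\xi|^{a-2}I_\xi.
\]
Absorbing the mixed terms in $D^2(WQ^p)$ by the Cauchy-Schwarz inequality, we get
\[
D^2(WQ^p)\ge\tfrac12WD^2Q^p-CWQ^p|\xi|^{-2}I_\xi,\qquad D^2Q^b\ge cQ^{b-1}|\xi|^{a-2}I_\xi,
\]
with constants independent of $A$. By \eqref{U},
\[
\frac{WQ^p|\xi|^{-2}}{Q^{b-1}|\xi|^{a-2}}=\Big(\frac Q{|\xi|^a}\Big)^{1+p-b}\le1.
\]
So we can fix $M$, independently of $A$, such that $D^2\Phi\ge\frac12WD^2Q^p$ in $U$. Being continuous, non-negative and locally convex where it is positive, $\Phi$ is convex in $\bar\Omega$. Moreover, since $n(p-1)=1$ and $an(b-p)=k(2-a)$,
\[
\det D^2\Phi\ge cW^nA^2Q^{n(p-1)-1}|\xi|^{k(a-2)}=cA^2\quad\text{in }U.
\]

By \eqref{U} we have $\Phi\le C|\xi|^2$. Also, $U$ shrinks to $0$ as $A\to\infty$, and
\[
|x|^3\le CA^{-\frac32}|\xi|^{\frac{3a}2}\le CA^{-\frac32}|\xi|^2\quad\text{in }U,
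\]
because $a\ge\frac43$. Hence \eqref{tay} gives $v_0\ge c|\xi|^2$ on $U\cap\partial\Omega$ for all large $A$. Choose $\varepsilon>0$ small so that $\varepsilon\Phi\le v_0$ on $\partial\Omega$, and then $A$ so large that $c\varepsilon^nA^2\ge\Lambda$. Lemma \ref{Lcomp} yields $\varepsilon\Phi\le v$. Therefore $K\subset\{Q\le0\}$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Part (ii) is Lemmas \ref{Lupper} and \ref{Llower}. In part (i), Theorem \ref{T2} gives $|\nabla h(x')|\le C|\log|x'||^{-n/2}$, and the upper bound follows.

For the lower bound we argue as in \cite[Corollary 4.1]{HH}. For $a\in(1,a_0)$, take $w_a$ from Lemma \ref{LHH} and set
\[
\Phi(x)=\varepsilon(a-1)^{\frac{n-1}n}\,w_a\big(x',A(a-1)^{-\frac n2}x_n\big).
\]
In $\bar\Omega$ we have $\Phi\le C\varepsilon|x'|^2$. Where $\Phi>0$, we have $\det D^2\Phi\ge c\varepsilon^nA^2$, and also $|x|\le C/A$ by \eqref{uc}. Since $k=n-1$, \eqref{tay} gives $v_0\ge c|x'|^2$ on $\partial\Omega$ near $0$. Thus, for $\varepsilon$ small and then $A$ large, both independent of $a$, Lemma \ref{Lcomp} gives $\Phi\le v$. Hence
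\[
h(x')\ge A^{-1}(a-1)^{\frac n2}|x'|^a.
\]
The choice $a=1+|\log|x'||^{-1}$ completes the proof.
\end{proof}

\end{document}
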